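\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\sn}{^{(n)}}
\renewcommand{\Re}{\operatorname{\mathfrak{Re}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Circular Jacobi ensembles and polynomial coordinates]
{Circular Jacobi Ensembles and polynomial coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgade, Nikeghbali and Rouault showed that the density proportional to
\[
\prod_{1\le k<l\le n}|e^{\ii\theta_k}-e^{\ii\theta_l}|^\beta
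\prod_{j=1}^n(1-e^{-\ii\theta_j})^{\delta}(1-e^{\ii\theta_j})^{\bar\delta}
\]
is the eigenvalue density of a product of $n$ independent reflections. We give
a short, self-contained proof for all $\beta>0$ and $\Re\delta>-1/2$. It also
yields the law of the spectral weights and identifies the parameters of the
reflections with the deformed Verblunsky coefficients.

The idea is to use as coordinates the coefficients of two polynomials formed
from the matrix. Appending a reflection acts on them by a $2\times2$ matrix,
and their Jacobian with respect to the spectral data is a squared Vandermonde
determinant. The proof needs neither the Haar measure of the unitary group, nor
the Killip--Nenciu theorem, nor the Szeg\H{o} recursion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The circular Jacobi ensemble.}
The eigenvalues $z_j=e^{\ii\theta_j}$ of a Haar distributed unitary matrix of
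size $n$ have a density proportional to $|\Delta|^2$, where
\[
\Delta=\prod_{1\le j<k\le n}(z_k-z_j).
\]
Dyson \cite{Dyson} interpreted $|\Delta|^\beta$ as the Gibbs weight of $n$
charges on the circle, and realized it with matrices for $\beta=1,2,4$. Models
valid for every $\beta>0$ were found by Dumitriu and Edelman \cite{DE} on the
line, and then by Killip and Nenciu \cite{KN} on the circle. Bourgade,
Nikeghbali and Rouault \cite{BNR} treated the case where the charges also
interact with the point $1$. Our purpose is to simplify the proof of their
theorem.

We write $\DD$ for the open unit disk and $\TT$ for its boundary. We fix
$n\ge1$, $\beta=2\beta'>0$, and $\delta\in\CC$ with $\Re\delta>-1/2$. Powers
and logarithms take their principal values, and
\[
w_\delta(z)=(1-z)^{\bar\delta}(1-\bar z)^{\delta}
=\exp\big(2\Re\,(\bar\delta\log(1-z))\big),
\qquad z\in\overline\DD\setminus\{1\}.
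\]

\begin{defn}
The \emph{circular Jacobi ensemble} is the law on $(0,2\pi)^n$ with density
$h\sn_{\delta,\beta}=c\sn_{\delta,\beta}\,|\Delta|^\beta\prod_{j=1}^n
w_\delta(z_j)$, where $c\sn_{\delta,\beta}$ is a normalizing constant.
\end{defn}

\subsection{Spectral measures and reflections.}
Let $U$ be a unitary matrix with eigenvalues $z_1,\dots,z_n$ and orthonormal
eigenvectors $u_1,\dots,u_n$. Its \emph{spectral measure} at the first basis
vector $e_1$ is
\[
\mu=\sum_{j=1}^n\pi_j\,\delta_{z_j},\qquad \pi_j=|\langle u_j,e_1\rangle|^2 .
\]
Conversely, let $\mu$ belong to the set $\mathcal M_n$ of probability measures
on $\TT$ whose support has exactly $n$ points. The Gram--Schmidt procedure turns
$1,z,\dots,z^{n-1}$ into an orthonormal basis of $L^2(\mu)$. The matrix of
multiplication by $z$ in this basis is the \emph{GGT matrix} $\mathcal G(\mu)$.
Let $\Phi_0,\dots,\Phi_{n-1}$ be the monic orthogonal polynomials, and let
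$\Phi_n=\prod_j(z-z_j)$. The \emph{deformed Verblunsky coefficients} of $\mu$
are the numbers $1-\Phi_{k+1}(1)/\Phi_k(1)$, $0\le k\le n-1$.

For $\gamma\in\DD$ put
\[
\Xi(\gamma)=\begin{pmatrix}\gamma&\rho\omega\\ \rho&-\bar\gamma\omega\end{pmatrix},
\qquad \rho=\sqrt{1-|\gamma|^2},\qquad \omega=\frac{1-\gamma}{1-\bar\gamma}.
\]
This matrix is unitary. It is a reflection, in the sense that $\Id-\Xi(\gamma)$
has rank one, because $\det(\Id-\Xi(\gamma))=(1-\gamma)-\omega(1-\bar\gamma)=0$.

\begin{defn}
For $\bg=(\gamma_0,\dots,\gamma_{n-1})\in\DD^{n-1}\times\TT$, set
\[
U(\bg)=\Xi^{(0)}(\gamma_0)\,\Xi^{(1)}(\gamma_1)\cdots\Xi^{(n-1)}(\gamma_{n-1}),
\]
where $\Xi^{(k)}(\gamma)=\Id_k\oplus\Xi(\gamma)\oplus\Id_{n-k-2}$ for $k\le n-2$
and $\Xi^{(n-1)}(\gamma)=\Id_{n-1}\oplus(\gamma)$. We write
$\rho_k=\sqrt{1-|\gamma_k|^2}$ and $\gamma_{n-1}=e^{\ii\phi}$. The law
$\eta\sn_{\delta,\beta}$ is the one under which the $\gamma_k$ are independent,
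with distributions proportional to
\begin{equation}\label{eta}
(1-|\gamma_k|^2)^{\beta'(n-k-1)-1}\,w_\delta(\gamma_k)\,d^2\gamma_k
\quad(k\le n-2),\qquad w_\delta(\gamma_{n-1})\,d\phi .
\end{equation}
\end{defn}

The following statement gathers Theorems 2.8, 3.2, 3.3 and 4.1 of \cite{BNR}.
Atoms are labelled in uniformly random order.

\begin{thm}[Bourgade--Nikeghbali--Rouault]\label{main}
Let $\mu$ be the spectral measure of $U(\bg)$.
\begin{enumerate}
\item The map $\bg\mapsto\mu$ is a bijection from $\DD^{n-1}\times\TT$ onto
$\mathcal M_n$. The matrix $U(\bg)$ is the GGT matrix of $\mu$, and the
$\gamma_k$ are its deformed Verblunsky coefficients.
\item The vector $\bg$ has law $\eta\sn_{\delta,\beta}$ if and only if
$(\theta_1,\dots,\theta_n)$ has density $h\sn_{\delta,\beta}$ and
$(\pi_1,\dots,\pi_n)$ is independent of it, with the Dirichlet law of
parameters $(\beta',\dots,\beta')$.
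\end{enumerate}
In particular, under $\eta\sn_{\delta,\beta}$ the eigenvalues of $U(\bg)$ form
the circular Jacobi ensemble.
\end{thm}

\subsection{Earlier proofs.}
In \cite{BNR}, part (1) is obtained from the explicit entries of the GGT
matrix, by solving a recursion and telescoping a sum. Part (2) is deduced from
the case $\delta=0$, which is quoted from \cite{KN}. That case rests on the
Jacobian between spectral data and Verblunsky coefficients, for which we know
three derivations. Killip and Nenciu \cite{KN} obtain it indirectly, from
Weyl's integration formula, the law of the eigenvectors of a Haar matrix, and
the law of its Householder reduction (see \cite{BSZ} for an inductive version
of the last step). They asked for a simple direct derivation. Forrester and
Rains \cite{FR} gave a direct one, which differentiates $2n-1$ moments of
$\mu$ and evaluates a confluent Vandermonde determinant of that size. The third
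uses Poisson brackets \cite{KN2}.

We replace this step by Lemma \ref{recursion} and Proposition \ref{jacobian}.
The moments used in \cite{FR} are the expansion coefficients of a rational
function $Q/P$. We use the coefficients of $P$ and $Q$ themselves. They obey a
linear recursion, and only a $2\times2$ determinant and the ordinary
Vandermonde determinant remain to be computed. The calculation is made directly
in the variables $\gamma_k$, so the undeformed coefficients never enter. The
telescoping sum in part (1) is replaced by one row operation.

Several ingredients are borrowed. Changing $\beta$ by means of the identity
\eqref{krylov} is the device of \cite{DE,KN}, and changing $\delta$ by means of
$\det(\Id-U)$ is that of \cite{BNR}. Splitting off one factor of a Hessenberg
matrix at a time comes from \cite{AGR}, and the product formula for
$\det(\Id-U)$ from \cite{Ner,BHNY}. Lemma \ref{recursion} is a form of Schur's
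algorithm (see \cite{Simon}); the polynomial $Q$, a similar recursion, and
wedge products of complex functions all occur in \cite{FR}. Coefficients of
polynomials serve as intermediate variables in Anderson's proof of the Selberg
integral \cite{And}, in the volume computation of \cite{Fam}, and in the study
of truncated or perturbed ensembles \cite{KK,AK}. What we have not found in the
literature is their use for the unitary Jacobian itself.

\subsection{Organization of the paper.}
Section \ref{sec:reflections} proves part (1) of Theorem \ref{main} and records
two product formulas. Section \ref{sec:jacobian} computes the Jacobian
(Proposition \ref{jacobian}). In Section \ref{sec:model} we multiply these
identities together to get part (2), and then evaluate the normalizing
constants. The large $n$ results of \cite{BNR} are not revisited.

\section{Reflections and deformed Verblunsky coefficients}\label{sec:reflections}

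All our inductions use the following decomposition. For $n\ge2$, write
$U=U(\bg)$, $\gamma=\gamma_0$ and $V=U(\gamma_1,\dots,\gamma_{n-1})$. Then
\begin{equation}\label{block}
U=\Xi^{(0)}(\gamma)\,(1\oplus V)
=\begin{pmatrix}\gamma&\rho\omega\,v\\ \rho\,e_1&DV\end{pmatrix},
\end{equation}
where $v$ is the first row of $V$ and
$D=\mathrm{diag}(-\bar\gamma\omega,1,\dots,1)$.

\subsection{Hessenberg matrices}

\begin{prop}\label{bijection}
The map $\bg\mapsto\mu$ is a bijection onto $\mathcal M_n$, we have
$U(\bg)=\mathcal G(\mu)$, and
\begin{equation}\label{krylov}
|\Delta|^2\prod_{j=1}^n\pi_j=\prod_{k=0}^{n-2}\rho_k^{2(n-k-1)} .
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal H_n$ be the set of unitary $n\times n$ matrices with positive
subdiagonal and zeros below it. If $n\ge2$, the first column of
$U\in\mathcal H_n$ is that of $\Xi^{(0)}(\gamma)$ for a unique $\gamma\in\DD$.
Then $\Xi^{(0)}(\gamma)^{-1}U$ fixes $e_1$, so $U$ has the form \eqref{block}
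for a unique unitary $V$. The block form shows that $U\in\mathcal H_n$ if and
only if $V\in\mathcal H_{n-1}$. Since $\mathcal H_1=\TT$, induction shows that
$\bg\mapsto U(\bg)$ is a bijection onto $\mathcal H_n$, and that the
subdiagonal of $U(\bg)$ is $\rho_0,\dots,\rho_{n-2}$.

Hence the matrix $K=(e_1,Ue_1,\dots,U^{n-1}e_1)$ is upper triangular, with
diagonal $1,\rho_0,\rho_0\rho_1,\dots$. In the basis $(u_j)$, its columns have
coordinates $\langle u_j,e_1\rangle z_j^k$. Computing $|\det K|^2$ in the two
bases gives \eqref{krylov}, and in particular $\mu\in\mathcal M_n$.

The unitary map $f\mapsto f(U)e_1$ from $L^2(\mu)$ to $\CC^n$ turns
multiplication by $z$ into $U$. It sends $1,z,\dots,z^{n-1}$ to the columns of
$K$, whose orthonormalization is $e_1,\dots,e_n$. Thus $U=\mathcal G(\mu)$, and
$\mu$ determines $\bg$. Finally, for any $\mu\in\mathcal M_n$ the matrix
$\mathcal G(\mu)$ lies in $\mathcal H_n$ and has spectral measure $\mu$.
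\end{proof}

\subsection{Gaussian elimination}
The next proposition completes the proof of part (1). It says that the numbers
$1-\gamma_k$ are the pivots of $\Id-U$.

\begin{prop}\label{pivots}
For $0\le k\le n$ we have $\Phi_k(1)=\prod_{j<k}(1-\gamma_j)$. In particular
\begin{equation}\label{det}
\prod_{j=1}^n(1-z_j)=\prod_{k=0}^{n-1}(1-\gamma_k).
\end{equation}
\end{prop}

\begin{proof}
We first recall why $\Phi_k$ is the characteristic polynomial $\chi$ of the
upper left $k\times k$ block $U_k$ of $U$, for $k\geq1$. Since
$U\in\mathcal H_n$, the first $k$ coordinates of $U^je_1$ are those of
$U_k^je_1$ when $j\le k$. By the Cayley--Hamilton theorem, $\chi(U)e_1$ is then
orthogonal to $e_1,\dots,e_k$. This means that $\chi$ is orthogonal to
$1,\dots,z^{k-1}$ in $L^2(\mu)$, so $\chi=\Phi_k$.

Thus $\Phi_k(1)$ is the $k$-th leading principal minor of $\Id-U$. For $n\ge2$,
\[
\Id-U=\big(\Id-\Xi^{(0)}(\gamma)\big)(1\oplus V)+\big(0\oplus(\Id-V)\big).
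\]
The first term has rank one, vanishes below its second row, and has upper left
entry $1-\gamma\ne0$. So subtracting a multiple of the first row from the
second turns $\Id-U$ into
\[
\begin{pmatrix}1-\gamma&*\\0&\Id-V\end{pmatrix}.
\]
This operation preserves the leading principal minors, and we conclude by
induction, the case $n=1$ being trivial.
\end{proof}

\section{Polynomial coordinates and the Jacobian}\label{sec:jacobian}

Let $P_U(z)=\det(z\Id-U)$. Let $Q_U(z)$ be the determinant obtained by replacing
the first row of $z\Id-U$ with $(1,0,\dots,0)$, and $R_U(z)$ the one obtained
by replacing it with the first row of $U$. Linearity in the first row gives
\begin{equation}\label{PQR}
P_U=zQ_U-R_U .
\end{equation}
The polynomial $Q_U$ is monic of degree $n-1$, and $R_U$ has degree at most
$n-1$. For $n=1$ we have $Q_U=1$ and $R_U=\gamma_0$.

\begin{lem}\label{recursion}
With the notation of \eqref{block},
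\begin{equation}\label{step}
\begin{pmatrix}Q_U\\R_U\end{pmatrix}
=\begin{pmatrix}1&\bar\gamma\omega\\ \gamma&\omega\end{pmatrix}
\begin{pmatrix}zQ_V\\R_V\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
We have $Q_U=\det(z\Id-DV)$. The first row of $z\Id-DV$ is
$z(1,0,\dots,0)+\bar\gamma\omega\,v$, and its other rows are those of $z\Id-V$.
Hence $Q_U=zQ_V+\bar\gamma\omega R_V$. Expanding along the first column,
\[
R_U=\det\begin{pmatrix}\gamma&\rho\omega\,v\\-\rho\,e_1&z\Id-DV\end{pmatrix}
=\gamma Q_U+\rho^2\omega R_V=\gamma\,zQ_V+\omega R_V.\qedhere
\]
\end{proof}

From now on we discard the measures with an atom at $1$. By \eqref{det} they
are those with $\gamma_{n-1}=1$, a null set in both systems of coordinates.
The remaining measures are parameterized by the convex open set
\[
S=\{0<\theta_1<\dots<\theta_n<2\pi\}\times
\Big\{\pi_1,\dots,\pi_{n-1}>0,\ \sum_{j<n}\pi_j<1\Big\},
\]
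with $\pi_n=1-\sum_{j<n}\pi_j$. We write $d\theta\,d\pi$ for the Lebesgue
measure on $S$. The bijection $(\theta,\pi)\mapsto\bg$ from $S$ onto
$\DD^{n-1}\times(\TT\setminus\{1\})$ is smooth, since it consists of the
Gram--Schmidt procedure followed by the successive factorizations
\eqref{block}.

\begin{prop}\label{jacobian}
Under this bijection,
\begin{equation}\label{jac}
|\Delta|^2\,d\theta\,d\pi
=2^{n-1}\Big(\prod_{k=0}^{n-2}\rho_k^{2(n-k-2)}\,d^2\gamma_k\Big)\,d\phi .
\end{equation}
\end{prop}

\begin{proof}
Let $p_k,q_k,r_k$ be the coefficients of $z^k$ in $P_U,Q_U,R_U$. They are
complex functions of $2n-1$ real variables, so
\[
\Omega_U=dq_0\wedge\dots\wedge dq_{n-2}\wedge dr_0\wedge\dots\wedge dr_{n-1}
\]
is a complex form of top degree. Let $|\Omega_U|$ be the density obtained by
taking the modulus of its coefficient. We show that each side of \eqref{jac}
equals $|\Omega_U|$. By the chain rule, this identifies the modulus of the
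Jacobian of the bijection and shows that it does not vanish, so the change of
variables formula applies.

\smallskip
\emph{The right-hand side.} For $n=1$, $|\Omega_U|=|d\gamma_0|=d\phi$. Let
$n\ge2$, and denote the coefficients of $Q_V,R_V$ by $q'_k,r'_k$. The extreme
coefficients in \eqref{step} are
\[
r_{n-1}=\gamma,\qquad r_0=\omega r_0',\qquad q_0=\bar\gamma r_0 .
\]
Therefore
\[
dr_{n-1}\wedge dq_0\wedge dr_0
=r_0\,\omega\;d\gamma\wedge d\bar\gamma\wedge dr_0' ,
\]
and $|r_0\omega|=|\det U|=1$ by \eqref{PQR}. Because $d\gamma\wedge d\bar\gamma$
is now present, we may treat $\gamma$ and $\omega$ as constants in the other
factors. The matrix in \eqref{step} has determinant $\omega\rho^2$, so these
factors become
\[
dq_k\wedge dr_k=\omega\rho^2\,dq'_{k-1}\wedge dr'_k,\qquad 1\le k\le n-2 .
\]
Each factor of $\Omega_V$ has appeared exactly once, and
$|d\gamma\wedge d\bar\gamma|=2\,d^2\gamma$. Thus
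$|\Omega_U|=2\rho^{2(n-2)}\,d^2\gamma\;|\Omega_V|$, and induction gives the
right-hand side of \eqref{jac}.

\smallskip
\emph{The left-hand side.} By \eqref{PQR}, $r_k=q_{k-1}-p_k$ with $q_{-1}=0$,
so up to sign we may replace every $dr_k$ by $dp_k$ in $\Omega_U$. Put
$L_j(z)=\prod_{i\ne j}(z-z_i)$. Cramer's rule gives
$Q_U/P_U=\langle e_1,(z\Id-U)^{-1}e_1\rangle=\sum_j\pi_j/(z-z_j)$. Hence,
coefficient by coefficient,
\[
dP_U=-\sum_{j=1}^nL_j\,dz_j,\qquad Q_U=L_n+\sum_{j<n}\pi_j\,(L_j-L_n).
\]
Let $L$ be the $n\times n$ matrix whose $j$-th column lists the coefficients of
$L_j$. Multiplying it on the left by the Vandermonde matrix $(z_i^k)$ gives
$\mathrm{diag}(L_j(z_j))$, whose determinant is $\pm\Delta^2$. So
$\det L=\pm\Delta$, and
\[
dp_0\wedge\dots\wedge dp_{n-1}=\pm\Delta\,dz_1\wedge\dots\wedge dz_n .
\]
We may now treat the $z_j$ as constants in the factors $dq_k$. The $L_j$ are
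monic, so the last row of $L$ consists of ones. Subtracting the last column
from the others and expanding along this row shows that the coefficients of the
$L_j-L_n$, $j<n$, also have determinant $\det L$. The $dq_k$ thus contribute
$\pm\Delta\,d\pi_1\wedge\dots\wedge d\pi_{n-1}$. As $|dz_j|=d\theta_j$, we get
$|\Omega_U|=|\Delta|^2\,d\theta\,d\pi$.
\end{proof}

\section{Independence and the matrix model}\label{sec:model}

\subsection{The joint law}

\begin{proof}[Proof of Theorem \ref{main}, part (2)]
Since $\delta$ is complex, we need \eqref{det} at the level of logarithms. The
sums $\sum_j\log(1-z_j)$ and $\sum_k\log(1-\gamma_k)$ are continuous on the
connected set $S$, so by \eqref{det} they differ by a constant multiple of
$2\pi\ii$. At $\bg=(0,\dots,0,-1)$ the matrix $U$ is real, and so both sums are
real. The constant is therefore zero, and
\begin{equation}\label{weights}
\prod_{j=1}^nw_\delta(z_j)=\prod_{k=0}^{n-1}w_\delta(\gamma_k).
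\end{equation}
Multiply \eqref{jac} by \eqref{weights} and by the $(\beta'-1)$-th power of
\eqref{krylov}. The result is
\begin{multline}\label{final}
\Big(|\Delta|^\beta\prod_{j=1}^nw_\delta(z_j)\,d\theta\Big)
\Big(\prod_{j=1}^n\pi_j^{\beta'-1}\,d\pi\Big)\\
=2^{n-1}\Big(\prod_{k=0}^{n-2}(1-|\gamma_k|^2)^{\beta'(n-k-1)-1}
w_\delta(\gamma_k)\,d^2\gamma_k\Big)\,w_\delta(\gamma_{n-1})\,d\phi .
\end{multline}
The left side has finite mass, because $\beta'>0$ and
$w_\delta(z)\le C|1-z|^{2\Re\delta}$ with $2\Re\delta>-1$. After normalization,
the right side is $\eta\sn_{\delta,\beta}$. The left side is symmetric in the
pairs $(\theta_j,\pi_j)$. Normalizing it and labelling these pairs at random
gives the product of $h\sn_{\delta,\beta}$ and the Dirichlet law. As
$\bg\mapsto\mu$ is a bijection, both implications follow.
\end{proof}

\begin{rem}
Theorem 3.2 of \cite{BNR} is phrased as a change of measure. One starts from
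independent, rotation invariant Verblunsky coefficients $\alpha_k$ with joint
law $\eta\sn_{0,\beta}$, and reweights by $\prod_jw_\delta(z_j)$. Here is the
translation. The relation defining the $\alpha_k$, evaluated at $1$, reads
$\Phi_{k+1}(1)=\Phi_k(1)-\bar\alpha_k\overline{\Phi_k(1)}$. So $\gamma_k$ is
$\bar\alpha_k$ times a unimodular function of $\alpha_0,\dots,\alpha_{k-1}$,
and $\bg$ also has law $\eta\sn_{0,\beta}$. By \eqref{weights}, the reweighting
turns this law into $\eta\sn_{\delta,\beta}$. Note that the case $\delta=0$ of
Theorem \ref{main} thus recovers \cite[Proposition 4.2]{KN}.
\end{rem}

\subsection{Normalizing constants}
The proof above did not need the masses of the measures \eqref{eta}. We compute
them because they are part of the statement in \cite{BNR}. Write
$\delta=a+\ii b$ and
\[
m(\ell)=\frac{\Gamma(\ell+1+2a)}{|\Gamma(\ell+1+\delta)|^2}.
\]

\begin{lem}\label{constants}
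For $\ell>0$,
\[
\int_\DD(1-|z|^2)^{\ell-1}w_\delta(z)\,d^2z=\pi\,\Gamma(\ell)\,m(\ell),
\qquad
\int_0^{2\pi}w_\delta(e^{\ii\phi})\,d\phi=2\pi\,m(0).
\]
\end{lem}

\begin{proof}
We use Cauchy's beta integral \cite[\S5.12]{NIST}: for $x>-1/2$ and real $b$,
\[
I(x):=\int_{-\pi/2}^{\pi/2}(2\cos\psi)^{2x}e^{2b\psi}\,d\psi
=\frac{\pi\,\Gamma(2x+1)}{|\Gamma(x+1+\ii b)|^2}.
\]
Put $1-z=te^{\ii\psi}$. Then $w_\delta(z)=t^{2a}e^{2b\psi}$ and
$1-|z|^2=t(2\cos\psi-t)$. Integrating over $0<t<2\cos\psi$ shows that the first
integral equals $\mathrm B(\ell+1+2a,\ell)\,I(\ell+a)$, where $\mathrm B$ is
Euler's beta function. On the circle, $t=2\cos\psi$ and $\phi=2\psi+\pi$, so
the second equals $2I(a)$.
\end{proof}

\begin{rem}
The left side of \eqref{final} has mass
$\Gamma(\beta')^n/\big(n!\,\Gamma(n\beta')\,c\sn_{\delta,\beta}\big)$.
Lemma \ref{constants} therefore gives the Morris integral
\[
\frac1{c\sn_{\delta,\beta}}
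=(2\pi)^n\prod_{j=0}^{n-1}
\frac{\Gamma(1+(j+1)\beta')}{\Gamma(1+\beta')}\,m(j\beta').
\]
\end{rem}

\end{document}
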